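\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Short maturity asymptotics for Asian options]{Short Maturity Asymptotics
for Asian Options: the Optimal Error Bound in Diffusion Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Pirjol and Zhu found the short maturity limit of the implied volatility of
  Asian options in local and local-stochastic volatility models. We find the rate
  of convergence. For general smooth diffusion models the error is
  $\Oh(T\log(1/T))$, locally uniformly in the strike, and $\Oh(T)$ near the
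  money. Both rates are optimal, and the most likely path need not be unique or
  non-degenerate. For baskets with local volatilities, the bound is also
  uniform in the number of assets and over all large strikes. The main tool is a
  Laplace principle on Gaussian space with a logarithmic, dimension-free error term.
\end{abstract}

\keywords{Asian option, basket option, implied volatility, Laplace principle}

\subjclass[2020]{Primary: 91G20; Secondary: 60F10, 60H10}

\maketitle

\section{Introduction and main results}

An Asian option is written on a time average of the asset price, and the law of this
average is hard to evaluate when the maturity~$T$ is small. In the Black-Scholes model it
can be expressed through the Hartman-Watson density. Gerhold~\cite{Ge11} sharpened the
logarithmic left tail estimate of Barrieu, Rouault, and Yor~\cite{BaRoYo04} to an
asymptotic formula for that density, and left open the small time behavior of the average
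itself. Pirjol~\cite{Pi21} answered this question, and later computed the correction of
order~$T$ to the implied volatility~\cite{Pi24}. These works rest on explicit
formulas. When the volatility is not constant, such formulas are in general unavailable, and what is
known at an arbitrary strike is again a logarithmic estimate, with an unspecified error term.
We replace it by an error bound of optimal order.

Let the asset price be $\e^{f(Y_t)}$, where $Y$ solves the Stratonovich equation
\[
  \dd Y_t = V_0(Y_t)\,\dd t+\sum_{j=1}^p V_j(Y_t)\circ \dd W^j_t, \qquad Y_0=y_0\in\R^q .
\]
The function~$f$ and the vector fields~$V_j$ are smooth. Fix a probability measure~$m$
on~$(0,1]$ whose support contains~$1$, and put
\[
  A_T=\int \e^{f(Y_{Tu})}\,m(\dd u).
\]
This covers continuous and discrete averaging, and also European options.
With $\Phi$ the standard normal distribution function, let
\[
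  B(k,v)=\Phi(-k/v+v/2)-\e^k\,\Phi(-k/v-v/2)
\]
be the Black-Scholes call price. The implied (or equivalent log-normal) volatility
$\sigma(k,T)$ at log-moneyness~$k$ is defined by
\[
  \E\big(A_T/\E A_T-\e^k\big)^+=B\big(k,\sigma(k,T)\sqrt T\big).
\]
For a control $h\in H=L^2([0,1];\R^p)$, let $y$ be the path started at~$y_0$ that solves
\begin{equation}\label{eq:skeleton}
  \dot y_u=\sum_{j=1}^p h^j_u\,V_j(y_u), \qquad\text{and set}\qquad
  \Psi(h)=\log\int \e^{f(y_u)-f(y_0)}\,m(\dd u).
\end{equation}
Define
\[
  d(k)=\inf\{\|h\|:\Psi(h)=k\}, \qquad \sigma_0(k)=\frac{|k|}{d(k)}, \qquad
  \sigma_0(0)=\|\nabla\Psi(0)\|.
\]
Minimizers of this variational problem are called most likely paths. We assume:
\begin{itemize}
  \item[(A1)] $Y$ does not explode. For each~$R$, the solutions of~\eqref{eq:skeleton}
    with $\|h\|\le R$ exist on $[0,1]$ and stay in a compact set.
  \item[(A2)] The spot variance $\sum_{j=1}^p (V_jf)^2$ is positive everywhere.
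  \item[(A3)] $\sup_{t\le t_0}\E\,\e^{\alpha f(Y_t)}<\infty$ for some $\alpha>1$ and $t_0>0$.
\end{itemize}
No ellipticity is required, so time may be one of the state variables. Examples are smooth
local volatility models and baskets of them, the local-stochastic volatility models
of~\cite{PiZh24} with smooth coefficients, and the log-normal SABR model with negative correlation.

The convergence $\sigma(k,T)\to\sigma_0(k)$ goes back to Berestycki, Busca, and
Florent~\cite{BeBuFl04} for European options, and to Avellaneda et al.~\cite{AvBoBuFr03} for
baskets. For Asian options it is due to Pirjol and Zhu~\cite{PiZh16,PiZh24}; see also
Arguin, Liu, and Wang~\cite{ArLiWa18}. These papers obtain continuously averaged prices in the form
$\exp(-d(k)^2/2T+\oh(1/T))$, which gives no rate.

Laplace's method on Wiener
space~\cite{Be88,DeFrJaVi14,KuSt91} yields expansions once the minimizers and their Hessians
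are understood. Osajima~\cite{Os15} carried this out for European options near the money.
Further from the money the usual hypotheses are hard to check, and Bayer, Friz, and
Laurence~\cite{BaFrLa15} showed that they fail already for two Black-Scholes assets.
For heat kernels, bounds with polynomial prefactors are known to persist at such degenerate
points (see~\cite{NeSa20} and its references). We prove the following without
any information on the minimizers.

\begin{theorem}\label{thm:main}
  Assume \textup{(A1)--(A3)}, and let $\mathcal K$ be a compact set on which $d(k)$ is finite.
  There are $C,T_0>0$ such that
  \begin{equation}\label{eq:main}
    -CT\le \sigma(k,T)-\sigma_0(k)\le CT\log(1/T)
  \end{equation}
  for all $k\in\mathcal K$ and $T\le T_0$. Moreover, there is $k_0>0$ such that
  $\sigma(k,T)=\sigma_0(k)+\Oh(T)$ uniformly for $|k|\le k_0$.
\end{theorem}

Neither side of~\eqref{eq:main} can be improved; see Section~\ref{se:comments}.
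In terms of prices, the theorem reduces the error $\oh(1/T)$ in the exponent to
$\Oh(\log(1/T))$. For $|k|\le k_0$, the Black-Scholes formula with volatility~$\sigma_0(k)$
gives the out-of-the-money price up to a factor $\exp(\Oh(T+k^2))$. It is thus asymptotically
exact whenever $k$ and~$T$ tend to zero, at whatever relative speed. Both statements follow
by inserting Theorem~\ref{thm:main} into~\eqref{eq:vega} below.

For local volatilities the estimate is uniform in two more respects. Consider a basket
$\sum_i w_iS^i_t$, with $w_i>0$ and
\[
  \dd S^i_t=S^i_t\big(\mu_i\,\dd t+\sigma_i(\log S^i_t)\,\dd \tilde W^i_t\big), \qquad
  \dd\langle \tilde W^i,\tilde W^j\rangle_t=\rho_{ij}\,\dd t .
\]

\begin{theorem}\label{thm:basket}
  Let $\Lambda,M\ge1$. Suppose that $|\mu_i|$, $\sigma_i$, and the first four derivatives
  of~$\sigma_i$ are bounded by~$\Lambda$ in absolute value, that $\sigma_i\ge1/\Lambda$ and
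  $\rho_{ij}\ge1/\Lambda$, and that $m((0,u])\le\Lambda u$ for all~$u$.
  Then~\eqref{eq:main} holds for all $k\ge-M$, with $C$ and $T_0$ depending only on $\Lambda$
  and~$M$. If $m$ is supported in $[1/\Lambda,1]$, it holds for all $k\in\R$, with constants
  depending only on~$\Lambda$.
\end{theorem}

In particular, the constants do not depend on the number of assets, their weights, or the
number of equally spaced fixing dates.

Both theorems follow from a non-asymptotic statement about functions of a Gaussian vector,
Theorem~\ref{thm:gauss} below. Its lower bound comes from exercising the option on a half-space,
an idea of Curran~\cite{Cu94} and Rogers and Shi~\cite{RoSh95}. The upper bound far from the
money is the harder part, and rests on the dimension-free Laplace principle of
Section~\ref{se:tail}.

\section{Analysis of the pricing integral}\label{se:analysis}

Let $X$ be a standard Gaussian vector in~$\R^n$. For a square matrix~$Q$ we write
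\[
  \|Q\|_*=\max\big(\|Q\|_{\mathrm{HS}},\,|\operatorname{tr}Q|\big).
\]
This norm dominates the operator norm, and satisfies $\|a\otimes b\|_*\le|a||b|$ and
$\|QQ'\|_*\le\|Q\|_{\mathrm{HS}}\|Q'\|_{\mathrm{HS}}$. Restricting a quadratic form to a hyperplane at
most doubles it. We call $\psi\in C^3(\R^n)$ \emph{$s$-regular} if, everywhere and for all unit vectors~$e$,
\[
  |\nabla\psi|\le s,\qquad \|\nabla^2\psi\|_*\le s^2,\qquad \|\partial_e\nabla^2\psi\|_*\le s^3 .
\]
In the applications, $s$ is a multiple of~$\sqrt T$. Put
\[
  \kappa=\log\E\,\e^{\psi(X)},\qquad S=\e^{\psi(X)-\kappa},
\]
and define the total implied volatility $\Sigma(k)$ by $\E(S-\e^k)^+=B(k,\Sigma(k))$.
Throughout, $\pm$ is the sign of~$k$.

\begin{theorem}\label{thm:gauss}
  For each $\eps\in(0,1]$ there are $s_0,c_*,C>0$, independent of~$n$, with the following property.
  Let $s\le s_0$, and let $\psi$ be $s$-regular with $\psi(0)=0$. Let $k\neq0$ and $d>0$. Suppose that
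  $g\colon[0,2d]\to\R$ satisfies $g(d)=|k|$ and, for $0\le r'\le r\le 2d$,
  \begin{equation}\label{eq:profile}
    g(r)-g(r')\ge\eps s\,(r-r'),\qquad
    \Big|\max_{|\theta|\le r}\big(\pm\psi(\theta)\big)-g(r)\Big|\le s^3r .
  \end{equation}
  Then
  \[
    -Cs^3\le\Sigma(k)-\frac{|k|}{d}\le Cs^3\log(1/s).
  \]
  If $d\le c_*/s$, the logarithm can be omitted.
\end{theorem}

In this section and the next, constants depend at most on~$\eps$, and $s$ is sufficiently small.
We write $v_0=|k|/d$; by~\eqref{eq:profile}, $\eps s\le v_0\le2s$. With $\varphi=\Phi'$,
we will use the elementary identities
\begin{align}
  B(k,v)&=\max_{z\in\R}\big(\Phi(v-z)-\e^k\Phi(-z)\big), \label{eq:max}\\
  B(k,v)&=(1-\e^k)^++\e^{k/2}\int_0^v\varphi(k/u)\,\e^{-u^2/8}\,\dd u. \label{eq:vega}
\end{align}
The maximum in~\eqref{eq:max} is attained at $z=k/v+v/2$. The last term in~\eqref{eq:vega} is the
price of the out-of-the-money option.

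\begin{lemma}\label{le:heat}
  Let $F\in C^2(\R^n)$ have a bounded gradient and $\|\nabla^2F\|_*\le\beta$. For $x\in\R^n$,
  $t>0$, and $0\le\lambda\le1/(4\beta)$, we have, with an absolute constant~$C$,
  \begin{align}
    |\E F(x+tX)-F(x)|&\le\beta t^2/2, \label{eq:heat1}\\
    \E|\nabla F(x+tX)-\nabla F(x)|^2&\le3\beta^2t^2, \label{eq:heat2}\\
    \E\,\e^{\lambda|F(X)-F(0)|}&\le C\exp\big(C\lambda^2|\nabla F(0)|^2\big). \label{eq:heat3}
  \end{align}
\end{lemma}
\begin{proof}
  The heat equation and $|\Delta F|\le\beta$ give~\eqref{eq:heat1}. Thus
  $D(x)=\E F(x+tX)-F(x)$ is bounded by $\beta t^2/2$, and its Hessian has operator norm at
  most~$2\beta$. Taylor's formula at $x\pm\tau e$ shows that
  $2\tau|\partial_eD|\le\beta t^2+2\beta\tau^2$, and $\tau=t/\sqrt2$ yields $|\nabla D|^2\le2\beta^2t^2$.
  By the Poincar\'e inequality, the variances of the coordinates of $\nabla F(x+tX)$ sum to at
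  most~$\beta^2t^2$. This proves~\eqref{eq:heat2}.

  The Maurey-Pisier inequality~\cite[Theorem~2.2]{Pi86} states that, for real~$\lambda$,
  \[
    \E\,\e^{\lambda(F(X)-\E F(X))}\le\E\,\e^{\pi^2\lambda^2|\nabla F(X)|^2/8}.
  \]
  The variable $L=|\nabla F(X)|$ is a $\beta$-Lipschitz function of~$X$. By Gaussian concentration,
  $\E\,\e^{a(L-\E L)^2}\le(1-2a\beta^2)^{-1/2}$ for $0\le 2a\beta^2<1$. By~\eqref{eq:heat2},
  $\E L\le|\nabla F(0)|+\sqrt3\beta$. Now~\eqref{eq:heat3} follows from
  $L^2\le2(\E L)^2+2(L-\E L)^2$ and~\eqref{eq:heat1}.
\end{proof}

From~\eqref{eq:heat1} and the concentration bound
$\E\,\e^{a(\psi(X)-\E\psi(X))}\le\e^{a^2s^2/2}$ we get
\begin{equation}\label{eq:moments}
  |\kappa|\le s^2,\qquad (\E S^a)^{1/a}\le\e^{as^2/2}\quad(a\ge1).
\end{equation}
We first evaluate the integral of~$S$ over a half-space. At $z=0$, the quotient $\psi(ze)/z$ is
understood as a limit.

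\begin{lemma}\label{le:half}
  For a unit vector~$e$ and $z\in\R$, define $\omega=\omega(e,z)$ by
  $\E\big[S\,\mathbf 1_{\{\langle e,X\rangle>z\}}\big]=\Phi(\omega-z)$. Then
  \[
    |\omega(e,z)-\psi(ze)/z|\le Cs^3 .
  \]
\end{lemma}
\begin{proof}
  Both terms change sign when $(e,z)$ is replaced by $(-e,-z)$, so we may assume $z>0$.
  Write $X=Ze+X'$ with $X'\perp e$, and let $G(x)=\log\E[S\mid Z=x]$. Differentiation gives
  $|G'|\le s$, $|G''|\le Cs^2$, $|G'''|\le Cs^3$, and
  \[
    G'(x)=\E\,\partial_e\psi(xe+X')
      +\frac{\operatorname{Cov}\big(\e^{\psi(xe+X')},\,\partial_e\psi(xe+X')\big)}{\E\,\e^{\psi(xe+X')}} .
  \]
  The first term is $\partial_e\psi(xe)+\Oh(s^3)$, by~\eqref{eq:heat1}. The second is $\Oh(s^3)$, by the
  Cauchy-Schwarz and Poincar\'e inequalities. Hence
  \[
    v:=\frac{G(z)-G(0)}{z}=\frac{\psi(ze)}{z}+\Oh(s^3),
  \]
  and it remains to show that $\omega=v+\Oh(s^3)$.

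  Put $a=G'(0)$ and $b=G''(0)/2$. Expanding the identity $\E\,\e^{G(Z)}=1$ yields
  $G(0)=-b-a^2/2+\Oh(s^3)$. Moreover, $v^2-a^2=\Oh(s^3z)$. For $x\ge z$, the error formula of
  linear interpolation gives
  \[
    J(x):=G(x)-vx+v^2/2=G(0)+v^2/2+\tfrac12x(x-z)G''(x')
  \]
  with some $x'\in[0,x]$. Therefore
  \begin{gather}
    J(x)=b\big(x(x-z)-1\big)+\Oh\big(s^3(1+x)(1+x(x-z))\big), \label{eq:J1}\\
    |J(x)|\le Cs^2(1+x(x-z)),\qquad |J(x)|\le Cs^2+2s(x-z), \label{eq:J2}
  \end{gather}
  where the last bound uses $|J'|\le2s$.

  Let $\xi$ have the law $N(v,1)$ conditioned on $(z,\infty)$. Then
  \[
    \Phi(\omega-z)/\Phi(v-z)=\E\,\e^{J(\xi)} .
  \]
  The variable $(1+z)(\xi-z)$ has exponential tails, uniformly in~$z$. Integration by parts shows that
  $\E[(\xi-v)(\xi-z)]=1$, so that $\E[\xi(\xi-z)-1]=\Oh(s)$. Thus~\eqref{eq:J1} gives
  $\E J(\xi)=\Oh(s^3(1+z))$. From~\eqref{eq:J2} we get $\E[J(\xi)^2\e^{|J(\xi)|}]=\Oh(s^4)$ and
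  $\E\,\e^{J(\xi)}=1+\Oh(s)$. Altogether, $\log\E\,\e^{J(\xi)}=\Oh(s^3(1+z))$.
  Since the derivative of $t\mapsto\log\Phi(t-z)$ is at least $c(1+z)$ for $t\le1$, the claim follows.
\end{proof}

\subsection*{The lower bound}
After adding a coordinate on which $\psi$ does not depend, we may assume that the maximum
in~\eqref{eq:profile} is attained on the sphere $|\theta|=r$. Let $v=v_0-Ds^3$, with a large
constant~$D$, and $r=|k|/v\in[d,2d]$. By~\eqref{eq:profile}, there is a unit vector~$e$ such that,
with $z'=k/v$,
\[
  \frac{\psi(z'e)}{z'}\ge\frac{|k|+\eps s(r-d)}{r}-s^3
  =v+\eps s\,\frac{Ds^3}{v_0}-s^3\ge v+\Big(\frac{\eps D}{2}-1\Big)s^3 .
\]
The function $z\mapsto\psi(ze)/z=\int_0^1\partial_e\psi(tze)\,\dd t$ is $s^2$-Lipschitz. For $z=z'+v/2$
and $D$ large, Lemma~\ref{le:half} therefore gives $\omega(e,z)\ge v$. Consequently,
\[
  \E(S-\e^k)^+\ge\E\big[(S-\e^k)\mathbf 1_{\{\langle e,X\rangle>z\}}\big]
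  \ge\Phi(v-z)-\e^k\Phi(-z)=B(k,v),
\]
and $\Sigma(k)\ge v_0-Ds^3$.

\subsection*{The upper bound near the money}
Suppose that $d\le c_*/s$, where $c_*\le\eps/4$ will be fixed below. Then $|k|\le1$. Letting $r\to0$
in~\eqref{eq:profile} shows that $|\nabla\psi(0)|\ge\eps s-s^3$. Hence $|\nabla\psi|\ge\eps s/2$ on
the ball of radius~$d$. A maximizer~$\theta$ of~$\pm\psi$ on this ball therefore lies on its
boundary. With $z=\pm d$ and $e=\theta/z$, we have
\[
  \nabla\psi(\theta)=be,\qquad b\ge\eps s/2,\qquad |\psi(\theta)-k|\le s^3d\le s^2 .
\]
By Lemma~\ref{le:half}, $\omega(e,z)\le v_1:=v_0+Cs^3$. So~\eqref{eq:max} yields
\begin{equation}\label{eq:half price}
  \E\big[(S-\e^k)\mathbf 1_{\{\langle e,X\rangle>z\}}\big]\le B(k,v_1).
\end{equation}
Let $\mathcal E$ be the difference between the call price and the left-hand side. It is the integral
of $|S-\e^k|$ over the event that $S-\e^k$ and $\langle e,X\rangle-z$ have opposite signs.

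We shift the integration variable by~$\theta$. Write $X=\zeta e+X'$ with $X'\perp e$, and
\[
  \psi(\theta+X)-\kappa-k=b\zeta+\rho(\zeta,X').
\]
The shift produces the density $\e^{-z\zeta-d^2/2}$. On the event just described,
$\zeta(b\zeta+\rho)\le0$, which implies $b|\zeta|\le|\rho|$ and $|b\zeta+\rho|\le|\rho|$. Hence
\begin{equation}\label{eq:gap}
  \mathcal E\le\e^{k-d^2/2}\,\E\big[|\rho|\,\e^{|\rho|+d|\zeta|}\,\mathbf 1_{\{b|\zeta|\le|\rho|\}}\big].
\end{equation}
For fixed~$\zeta$, the function $\rho(\zeta,\cdot)$ satisfies
\[
  |\rho(\zeta,0)|\le2s^2+s^2\zeta^2/2,\qquad|\nabla\rho(\zeta,0)|\le s^2|\zeta|,\qquad
  \|\nabla^2\rho(\zeta,\cdot)\|_*\le2s^2 .
\]
By~\eqref{eq:heat3}, there is an absolute constant $a>0$ with
$\E[\e^{a|\rho|/s^2}\mid\zeta]\le C\e^{\zeta^2/4}$. When $b|\zeta|\le|\rho|$, we have
\[
  |\rho|\,\e^{|\rho|}\le Cs^2\e^{a|\rho|/(2s^2)}\le Cs^2\,\e^{a|\rho|/s^2}\,\e^{-ab|\zeta|/(2s^2)} .
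\]
Now take $c_*=\eps\min(1/4,a/8)$, so that $d\le ab/(4s^2)$. Then~\eqref{eq:gap} gives
\[
  \mathcal E\le Cs^2\e^{-d^2/2}\int_\R\e^{-ab|\zeta|/(4s^2)}\,\dd\zeta\le Cs^3\e^{-d^2/2}.
\]
On the other hand, $B(k,v_1+Ds^3)-B(k,v_1)\ge cDs^3\e^{-d^2/2}$ by~\eqref{eq:vega}.
With~\eqref{eq:half price}, this proves $\Sigma(k)\le v_0+Cs^3$.

It remains to treat $d>c_*/s$. There the maximizer may be degenerate or not unique, and a
local expansion is no longer sufficient.

\section{Tail estimate}\label{se:tail}

We begin with a quantitative form of Laplace's principle.

\begin{theorem}\label{thm:laplace}
  Let $F\in C^2(\R^n)$ satisfy $|\nabla F|\le L$ and $\|\nabla^2F\|_*\le\beta$. Then
  \[
    -\frac\beta2\le\log\E\,\e^{F(X)}-\sup_{\theta}\Big(F(\theta)-\frac{|\theta|^2}2\Big)
    \le\frac\beta2+2\beta^2+3\beta^2\log^+\frac L\beta .
  \]
\end{theorem}

For $F(x)=\phi(\sqrt Tx)/T$, this gives the rate $T\log(1/T)$ in Laplace's principle. Chaintron and
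Daudin~\cite{ChDa25} proved that rate for Lipschitz functions~$\phi$, with a constant that grows with
the dimension. For path functionals we need a bound that does not.
Dimension-free bounds in terms of the Gaussian width of the range of~$\nabla F$ are due to
Eldan~\cite{El18} and Augeri~\cite{Au21}; under this scaling they give the rate~$\sqrt T$.
Our proof follows Eldan in passing through a reverse logarithmic Sobolev inequality. It uses
F\"ollmer's entropy formula (see~\cite{Le13}) and the resulting expression for the logarithmic
Sobolev deficit (see~\cite{ElLeSh20}).

\begin{proof}
  The lower bound follows by shifting $X$ by~$\theta$ and applying Jensen's inequality and~\eqref{eq:heat1}.

  Let $\mathcal Z=\E\,\e^{F(X)}$. Let $\xi$ be independent of~$X$, with density $\e^F/\mathcal Z$ with
  respect to the law of~$X$, and put $\Theta=\nabla F(\xi)$. The relative entropy of~$\xi$ is
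  \[
    \mathcal H=\E F(\xi)-\log\mathcal Z .
  \]
  For a bounded vector field~$U$ with bounded continuous derivative, integration by parts gives
  $\E\langle U(\xi),\xi-\Theta\rangle=\E\operatorname{div}U(\xi)$. We apply this to
  \[
    U_t(x)=\nabla F\big(tx+(1-t)\nabla F(x)\big),\qquad 0\le t\le1,
  \]
  whose divergence is at most $t\beta+(1-t)\beta^2$. The result is
  \begin{equation}\label{eq:stein}
    \E F(\xi)-\E F(\Theta)=\int_0^1\E\langle U_t(\xi),\xi-\Theta\rangle\,\dd t\le\frac{\beta+\beta^2}2 .
  \end{equation}

  Next, let $W$ be a Brownian motion in~$\R^n$, and change the measure by the density
  $\e^{F(W_1)}/\mathcal Z$. Under the new measure $W_1$ has the law of~$\xi$. By Girsanov's theorem, $W$ has the drift
  $b_t=\E[\nabla F(W_1)\mid W_t]$, and $2\mathcal H=\int_0^1\E|b_t|^2\,\dd t$. Given~$W_1$, the process
  is still a Brownian bridge. So $(W_1,W_t/t)$ has the law of $(\xi,\xi_t)$, where
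  $\xi_t=\xi+\sqrt{(1-t)/t}\,X$. Therefore
  \[
    \E|\Theta|^2-2\mathcal H=\int_0^1\E\big|\Theta-\E[\Theta\mid\xi_t]\big|^2\,\dd t .
  \]
  The conditional expectation predicts $\Theta$ at least as well as $0$ and $\nabla F(\xi_t)$ do.
  By~\eqref{eq:heat2},
  \begin{equation}\label{eq:deficit}
    \E|\Theta|^2-2\mathcal H\le\int_0^1\min\Big(L^2,\frac{3\beta^2}t\Big)\dd t
    \le3\beta^2+6\beta^2\log^+\frac L\beta .
  \end{equation}
  Inserting~\eqref{eq:stein} and~\eqref{eq:deficit} into $\log\mathcal Z=\E F(\xi)-\mathcal H$, we obtain
  \[
    \log\mathcal Z\le\E\Big[F(\Theta)-\frac{|\Theta|^2}2\Big]+\frac\beta2+2\beta^2
    +3\beta^2\log^+\frac L\beta . \qedhere
  \]
\end{proof}

A Chernoff bound would now give only the convex envelope of the rate function. To get the rate
function itself, we apply Theorem~\ref{thm:laplace} to a smooth substitute for the signed distance
to the level set.

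\begin{lemma}\label{le:tail}
  Let $\phi$ be $s$-regular, $r>0$, and $\lambda\in\R$. If
  $\phi(\theta)\le\lambda-\eps s(r-|\theta|)$ for $|\theta|\le r$, then
  \[
    \prob[\phi(X)\ge\lambda]\le\exp\Big(-\frac{r^2}2+Crs+Cr^2s^2\log(1/s)\Big).
  \]
\end{lemma}
\begin{proof}
  Consider the following functions of $\theta\in\R^n$:
  \[
    y=\phi-\lambda,\qquad u=|\nabla\phi|^2/s^2\in[0,1],\qquad\tau=s(|\theta|-r).
  \]
  We claim that $y\le\sqrt u\,\tau+\tau^2/2$. If $\tau\ge0$, compare $\theta$ with the point
  $r\theta/|\theta|$. If $\tau<0$, compare it with the point at distance $r-|\theta|$ in the direction
  of~$\nabla\phi(\theta)$. In both cases $y\le0$ at the second point, and Taylor's formula proves the claim.

  Choose a smooth function~$\mu$ on~$[0,1]$ with $\mu(u)=\sqrt u$ for $u\ge\eps^2$, and
  $\max(\sqrt u,\eps/2)\le\mu(u)\le\eps$ for $u\le\eps^2$. By assumption, $y\le\eps\tau$ whenever
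  $\tau<0$. It follows that, everywhere,
  \begin{equation}\label{eq:tau1}
    y\le\mu(u)\tau+\tau^2/2\qquad\text{and}\qquad\tau\ge\min(y,0)/\eps .
  \end{equation}
  If $\tau<y/\mu(u)$, then $|\tau|\le2|y|/\eps$, whichever sign $\tau$ has.
  Together with~\eqref{eq:tau1}, this shows that in all cases
  \begin{equation}\label{eq:tau2}
    \tau\ge y/\mu(u)-4y^2/\eps^3 .
  \end{equation}

  Let $\eta\colon\R\to[0,1]$ be smooth, equal to one near zero, and supported in
  $[-\eps^3/4,\eps^3/4]$. Define
  \[
    \chi(y,u)=\eta(y)\Big(\frac y{\mu(u)}-\frac{4y^2}{\eps^3}\Big)+(1-\eta(y))\frac{\min(y,0)}\eps .
  \]
  This function is smooth, has bounded first and second derivatives, and is non-negative for $y\ge0$.
  By~\eqref{eq:tau1} and~\eqref{eq:tau2}, $\chi(y,u)\le\tau$. Hence $F=(r/s)\chi(y,u)$ is
  non-negative on $\{\phi\ge\lambda\}$, and
  \[
    F(\theta)-|\theta|^2/2\le r(|\theta|-r)-|\theta|^2/2\le-r^2/2 .
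  \]
  Regularity of~$\phi$ implies $|\nabla u|\le2s$ and $\|\nabla^2u\|_*\le4s^2$. By the chain rule,
  Theorem~\ref{thm:laplace} applies to~$F$ with $L=Cr$ and $\beta=Crs$. Since
  $\prob[\phi(X)\ge\lambda]\le\E\,\e^{F(X)}$, the lemma follows.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:gauss}. Let $d>c_*/s$, and abbreviate
$\ell=\log(1/s)$. Then $ds$ and $\ell$ are both $\Oh(d^2s^2\ell)$. Put $r=(1-C_1s^2)d$ and
$\lambda=g(r)+s^3r$. By~\eqref{eq:profile}, the hypothesis of Lemma~\ref{le:tail} holds for
$\phi=\pm\psi$. For a large constant~$C_1$,
\[
  \lambda\le|k|-(\eps C_1-1)s^3d\le|k|-s^2 .
\]
Since $|\kappa|\le s^2$, the out-of-the-money option is exercised only if $\phi(X)\ge\lambda$.
This event has probability $P\le\exp(-d^2/2+Cd^2s^2\ell)$.

If $k<0$, the put price is at most~$P$. If $k>0$, H\"older's inequality and~\eqref{eq:moments} with
$a=d/s$ bound the call price by $\e^{ds/2}P^{1-s/d}$. In both cases the price is at most
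\begin{equation}\label{eq:price up}
  \exp\big(-d^2/2+Cd^2s^2\ell\big).
\end{equation}
Now let $v=v_0(1+Ds^2\ell)$, and suppose that $\Sigma(k)\ge v+s^3$. Integrating over $[v,v+s^3]$
in~\eqref{eq:vega} and using $|k|\le2sd$, we find that the price is at least
\[
  c\,s^3\exp\Big(-\frac{|k|}2-\frac{d^2}{2(1+Ds^2\ell)^2}\Big)
  \ge\exp\Big(-\frac{d^2}2+\Big(\frac D2-C\Big)d^2s^2\ell\Big).
\]
For large~$D$ this contradicts~\eqref{eq:price up}. Thus $\Sigma(k)\le v_0+Cs^3\ell$, and
Theorem~\ref{thm:gauss} is proved.

\section{From Gaussian vectors to diffusions}

Two observations produce regular functions. First, if a function depends on $n$ orthonormal
coordinates, and its partial derivatives of order $r=1,2,3$ are bounded by $(s/\sqrt n)^r$, then it is
$s$-regular. Second, if all $F_\xi$ are $s$-regular and $w$ is a finite measure, then
$\log\int\e^{F_\xi}w(\dd\xi)$ is $Cs$-regular, with an absolute constant~$C$. Indeed, its derivatives are
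sums of joint cumulants of derivatives of~$F_\xi$, taken under the probability measure proportional to
$\e^{F_\xi}w(\dd\xi)$.

Put $\delta=\sqrt T$. Let $\Psi_T$ be defined like~$\Psi$, with the drift $TV_0$ added
to~\eqref{eq:skeleton}. For $N$ a power of two, let $H_N\subset H$ be the space of step functions on the
grid of mesh~$1/N$. The derivative of the piecewise linear interpolation of $u\mapsto W_{Tu}/\delta$ is a
standard Gaussian vector~$X$ in~$H_N$. Define
\[
  \psi_N(x)=\Psi_T(\delta x)-\Psi_T(0),\qquad x\in H_N .
\]
In the two situations below, the Wong-Zakai theorem applies. It shows that $\e^{\psi_N(X)}$
converges in probability, as $N\to\infty$, to $A_T\,\e^{-f(y_0)-\Psi_T(0)}$. The constant factor does not
affect the implied volatility.

The functional~$\Psi$ is weakly continuous on balls. Put
$g_\pm(r)=\max_{\|h\|\le r}(\pm\Psi(h))$. The intermediate value theorem gives $g_\pm(d(k))=|k|$.
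For a given radius~$R$, we will verify:
\begin{itemize}
  \item[(i)] $\|\nabla\Psi(h)\|\ge\eps_0$ whenever $h$ maximizes $\pm\Psi$ on a centered ball of radius at most~$R$.
  \item[(ii)] $\|\nabla\Psi_T(h)-\nabla\Psi(h)\|\le CT$ for $\|h\|\le R$.
\end{itemize}
By~(i), the lower right derivative of the continuous function~$g_\pm$ is at least~$\eps_0$ on $[0,R)$.
The functions
\[
  r\mapsto r^{-1}\max\{\pm\Psi(h):h\in H_N,\ \|h\|\le r\}
\]
extend continuously to $[0,R]$ and increase to $g_\pm(r)/r$. The convergence is uniform, by Dini's theorem.
Together with~(ii), this shows that, for all large~$N$,
\[
  \Big|\max_{|x|\le r}\big(\pm\psi_N(x)\big)-g_\pm(\delta r)\Big|\le C\delta^3r,\qquad r\le R/\delta .
\]

Suppose now that $\psi_N$, possibly modified outside the ball of radius~$R/\delta$, is $C_1\delta$-regular, with
$C_1$ large and independent of $N$ and~$T$. If $0<2d(k)\le R$, then Theorem~\ref{thm:gauss} applies with
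\[
  s=C_1\delta,\qquad g(r)=g_\pm(\delta r),\qquad d=d(k)/\delta,\qquad\eps=\eps_0/C_1 .
\]
For the corresponding total implied volatility~$\Sigma_N$, it gives
\begin{equation}\label{eq:discrete}
  -CT\le\Sigma_N(k)/\delta-\sigma_0(k)\le CT\log(1/T),
\end{equation}
without the logarithm if $d(k)\le c_*/C_1$. The case $k=0$ follows by continuity.

\begin{proof}[Proof of Theorem~\ref{thm:basket}]
  Write $\tilde W^i=\langle l_i,W\rangle$ with unit vectors~$l_i$. Absorb the initial prices into the
  weights, and normalize these to sum to one. Let $G_i$ be the inverse function of
  $x\mapsto\int_0^x\dd x'/\sigma_i(\log S_0^i+x')$. In these coordinates,
  \[
    \Psi_T(h)=\log\sum_iw_i\int\e^{G_i(z^i_u)}m(\dd u),\qquad
    \dot z^i=\langle l_i,h\rangle+T\beta_i(z^i),\quad z^i_0=0 .
  \]
  Here $\beta_i$ is $\mu_i/\sigma_i-\sigma_i/2-\sigma_i'/2$, evaluated at $\log S_0^i+G_i$. We have
  $1/\Lambda\le G_i'\le\Lambda$. The functions $\beta_i$, and the first three derivatives of $\beta_i$ and~$G_i$, are
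  bounded in terms of~$\Lambda$.

  For $h=\delta x$, the quantity $G_i(z^i_u)$ depends only on the $N$ coordinates of~$\langle l_i,x\rangle$.
  Changing one of them by one unit changes the control by $\delta/\sqrt N$ in~$L^1$. By Gronwall's lemma, the
  partial derivatives of order $r\le3$ are $\Oh((\delta/\sqrt N)^r)$. The two observations above show that
  $\psi_N$ is $C_1\delta$-regular on all of~$H_N$, with $C_1$ depending only on~$\Lambda$.

  Let $\pi$ be the probability measure on pairs $(i,u)$ proportional to $w_i\e^{G_i(z^i_u)}m(\dd u)$. Then
  \[
    \nabla\Psi_T(h)(v)=\sum_il_i\int_{[v,1]}G_i'(z^i_u)\exp\Big(T\int_v^u\beta_i'(z^i_t)\,\dd t\Big)\pi(i,\dd u).
  \]
  The drift changes $z^i$ by $\Oh(T)$, and $\pi$ by a factor $1+\Oh(T)$. So~(ii) holds on all of~$H$.
  For $T=0$ and $u_0=1/(2\Lambda)$, the formula and $\rho_{ij}\ge1/\Lambda$ give
  \[
    \|\nabla\Psi(h)\|^2\ge\Lambda^{-3}\int_0^1\pi[u\ge v]^2\,\dd v\ge\Lambda^{-3}u_0\,\pi[u\ge u_0]^2 .
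  \]
  In particular, the gradient never vanishes. Note that $m([u_0,1])\ge1/2$. We bound
  $\pi[u\ge u_0]$ from below in three cases.

  For $k>0$, a maximizer~$h$ of~$\Psi$ on a ball is a non-negative multiple of~$\nabla\Psi(h)$. Then every $z^i$ is
  non-decreasing, and $\pi[u\ge u_0]\ge1/2$. So~(i) holds for all~$R$ with the same~$\eps_0$, and $d(k)<\infty$.

  For $-M\le k<0$, the constant control $h=-rl_1$ gives
  \[
    \e^{\Psi(h)}\le\int\e^{-ru/\Lambda^2}m(\dd u)\le\Lambda^3/r .
  \]
  We may therefore take $R=2\Lambda^3\e^M$. On this ball $|G_i(z^i_u)|\le\Lambda R$, and hence
  $\pi[u\ge u_0]\ge\e^{-2\Lambda R}/2$.

  Finally, if $m$ is supported in $[1/\Lambda,1]$, then $\pi[u\ge u_0]=1$ for every~$h$, so~(i) holds for all~$R$ and both signs.

  Thus~\eqref{eq:discrete} holds in the stated ranges. By~\eqref{eq:moments}, the variables $\e^{\psi_N(X)}$ are
  bounded in~$L^2$. They therefore converge in~$L^1$, and $\Sigma_N(k)/\delta\to\sigma(k,T)$.
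\end{proof}

In a general model, the derivatives of~$\psi_N$ are not bounded uniformly in~$N$. We truncate by means of a rough path norm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We have $\nabla\Psi(0)\neq0$ by~(A2), and $d$ is monotone on either side of zero. So we may assume that
  $\mathcal K$ is an interval with $0$ in its interior. Put $R=2\max_{\mathcal K}d$. Constants may now depend on the
  model and on~$R$.

  For $v$ between $\delta\sigma_0(k)/2$ and $2\delta\sigma_0(k)$, formula~\eqref{eq:vega} gives
  $\partial_vB(k,v)\ge c\,\e^{-R^2/(2T)}$. A change of the price by $\Oh(\e^{-R^2/T})$ therefore does not affect
  an estimate of the form~\eqref{eq:discrete}. We will make two such changes.

  \emph{Localization.} By~(A1), the paths~\eqref{eq:skeleton} with $\|h\|\le R'$ lie in a compact set. Multiply
  $f$ and the~$V_j$ by a compactly supported cutoff that equals one on a neighborhood of this set. By the
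  Freidlin-Wentzell upper bound, $Y$ leaves the neighborhood before time~$T$ with probability at most
  $\exp(-R'^2/(2T)+\oh(1/T))$. For large $R'\ge R$, H\"older's inequality and~(A3) show that $A_T$ changes by
  $\Oh(\e^{-R^2/T})$ in~$L^1$. On the ball of radius~$R$, the functional~$\Psi$ is unchanged. We may thus assume that $f$
  and the~$V_j$ have compact support, and that (A2) holds along the paths with $\|h\|\le R$.

  \emph{Conditions \textup{(i)} and \textup{(ii)}.} Let $\Gamma_{v,u}$ be the flow of the controlled equation from time $v$ to
  time~$u$, and let $\pi$ be the probability measure proportional to $\e^{f(y_u)}m(\dd u)$. Then
  \[
    \nabla\Psi_T(h)^j(v)=\int_{[v,1]}V_j(f\circ\Gamma_{v,u})(y_v)\,\pi(\dd u).
  \]
  Gronwall's lemma gives~(ii). For $T=0$, $\|h\|\le R$, and $1-\tau\le v\le u\le1$, the integrand is
  $V_jf(y_1)+\Oh(\sqrt\tau)$. Fix a small~$\tau$. Then~(i) follows from~(A2), because $\pi\ge c\,m$ and
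  $m([1-\tau/2,1])>0$.

  \emph{Truncation.} For $x\in H_N$, let $w_u=\delta\int_0^ux_t\,\dd t$. For $0\le v<u\le1$, put
  \[
    \xi_j=\frac{w^j_u-w^j_v}{(u-v)^{2/5}},\qquad
    \eta_{jl}=\frac{\int_v^u\big((w^j_t-w^j_v)\,\dd w^l_t-(w^l_t-w^l_v)\,\dd w^j_t\big)}{(u-v)^{4/5}},
  \]
  and define the polynomial
  \[
    \Xi(x)=\iint_{0<v<u<1}\Big(\sum_j\xi_j^{20}+\sum_{j<l}\eta_{jl}^{10}\Big)\frac{\dd v\,\dd u}{u-v} .
  \]
  If $|x|\le R/\delta$, then $\Xi(x)\le CR^{20}$ by the Cauchy-Schwarz inequality. At $x=X$, the variables
  $\xi_j$ and $\eta_{jl}$ lie in the first and second Wiener chaos. Their standard deviations are
  $\Oh(\delta(u-v)^{1/10})$ and $\Oh(\delta^2(u-v)^{1/5})$. Hypercontractivity gives
  $\|\Xi(X)\|_{L^a}\le C(aT)^{10}$ for $a\ge2$. Taking $a=R^2/T$, we can fix~$K$, independent of $N$ and~$T$, such that
  \begin{equation}\label{eq:Xi}
    \Xi\le K\ \text{ on }\{|x|\le R/\delta\},\qquad\prob[\Xi(X)>K]\le\e^{-R^2/T}.
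  \end{equation}

  Let $\chi$ be a smooth cutoff, equal to one on $[0,K]$ and to zero on $[2K,\infty)$. We claim that
  $\tilde\psi_N=\chi(\Xi)\psi_N$ is $C_1\delta$-regular. Since $\psi_N$ is bounded, it suffices to show that
  $\psi_N$ and~$\Xi$ satisfy the bounds defining $C\delta$-regularity on the set $\{\Xi\le2K\}$.

  We use two facts from rough path theory. On this set, the level two lift of~$w$ has bounded $7/20$-H\"older
  norm, by the Besov-H\"older embedding~\cite[Corollary~A.2]{FrVi10}. As $7/20>1/3$, the derivatives of orders one to three of
  all the flow maps~$\Gamma_{v,u}$ are then bounded, by a constant that depends only on this norm and on the vector
  fields~\cite[Proposition~11.11]{FrVi10}.

  Let $U_{v,u}$ be the operator of composition with~$\Gamma_{v,u}$. By Duhamel's formula, its derivative with respect to the
  control, in the direction~$\gamma$, is
  \[
    \int_v^uU_{v,t}\Big(\sum_j\gamma^j_tV_j\Big)U_{t,u}\,\dd t .
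  \]
  By iteration, the derivative of $f(y_u)=(U_{0,u}f)(y_0)$ in the directions $\gamma_1,\dots,\gamma_r$, $r\le3$, is
  $\Oh(\prod_i\|\gamma_i\|_{L^1})$. The partial derivatives of order~$r$ of~$\psi_N$ are therefore
  $\Oh((\delta/\sqrt N)^r)$, as required.

  As for~$\Xi$, each $\xi_j$ is linear in~$x$, with $|\nabla\xi_j|\le\delta(u-v)^{1/10}$. Each $\eta_{jl}$ is a quadratic form.
  Its trace is zero, because $j\ne l$. From its kernel and the H\"older bound on~$w$, we get
  \[
    \|\nabla^2\eta_{jl}\|_*\le C\delta^2(u-v)^{1/5},\qquad|\nabla\eta_{jl}|\le C\delta(u-v)^{1/20}.
  \]
  So the derivatives of order $r=1,2,3$ of $\xi_j^{20}+\eta_{jl}^{10}$, measured in the norms that define regularity, are at most
  \[
    C\delta^r\big(1+\xi_j^{20}+\eta_{jl}^{10}\big)(u-v)^{1/20}.
  \]
  Integration against $\dd v\,\dd u/(u-v)$ gives the bound $C\delta^r(1+\Xi)$. This proves the claim.

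  By~\eqref{eq:Xi}, $\tilde\psi_N=\psi_N$ on the ball of radius~$R/\delta$. Hence~\eqref{eq:discrete} holds for~$\tilde\psi_N$ and
  all $k\in\mathcal K$, and without the logarithm for $|k|\le k_0$. Since $f$ is bounded, \eqref{eq:Xi} and the
  Wong-Zakai theorem give
  \[
    \limsup_{N\to\infty}\E\big|\e^{\tilde\psi_N(X)}-A_T\,\e^{-f(y_0)-\Psi_T(0)}\big|\le C\e^{-R^2/T}.
  \]
  The normalized call prices then differ by $\Oh(\e^{-R^2/T})$, which completes the proof.
\end{proof}

\section{Comments}\label{se:comments}

A deterministic volatility such as $\e^{-t}$ shows that the order~$T$ in the lower bound, and near the money,
cannot be improved. The logarithm in the upper bound is necessary in both theorems. To see this, we adapt the
example of~\cite{BaFrLa15}. Take a European option on the mean of two driftless Black-Scholes assets, with
unit initial prices, unit volatilities, and correlation~$1/2$. Then
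\[
  A_T=\e^{Z-T/2}\cosh Z',
\]
where $Z$ and $Z'$ are independent centered Gaussian variables with variances $3T/4$ and~$T/4$. At $k=3$, the number
$d(k)^2$ is the minimum over~$y$ of
\[
  \tfrac43(3-\log\cosh y)^2+4y^2=12+4(y^2-2\log\cosh y)+\tfrac43(\log\cosh y)^2 .
\]
This expression is at least~$12$, and equals $12+\Oh(y^4)$. Hence $\sigma_0(3)^2=3/4$.

By~\eqref{eq:vega}, $B(k,v)$ is of exact order $v^3\e^{-k^2/2v^2}$ as $v\to0$, locally uniformly in $k>0$. Conditioning
on $Z'=y$ and integrating over $|y|\le T^{1/4}$, we find that the call price is at least $c\,T^{5/4}\e^{-6/T}$.
It also equals $B(3,\sigma\sqrt T)\le CT^{3/2}\e^{-9/(2\sigma^2T)}$, where $\sigma=\sigma(3,T)$. Comparing the two bounds yields
\[
  \sigma(3,T)-\sigma_0(3)\ge c\,T\log(1/T).
\]
The example also explains why no formula with a universal prefactor can hold in the generality of
Theorem~\ref{thm:main}: the power of~$T$ changes at degenerate strikes.

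Theorem~\ref{thm:gauss} applies directly to sums of log-normal variables $\sum_iw_i\e^{\langle h_i,X\rangle}$ with
$|h_i|\le s$ and $\langle h_i,h_j\rangle\ge\eps^2s^2$. The gradient of the logarithm of such a sum is a convex combination of
the~$h_i$, so~\eqref{eq:profile} holds at every strike (after multiplying $s$ by a constant). No Markov structure is needed, and the number of terms
plays no role. Our lower bound used nothing but exercise on a half-space. For these sums, the best conditioning bound in the sense
of~\cite{Cu94,RoSh95} therefore gives the total implied volatility up to $\Oh(s^3\log(1/s))$, uniformly over all strikes.

Three limitations should be mentioned. We have not tried to make the constants numerically useful. For continuous
averaging, Theorem~\ref{thm:basket} is not uniform as $k\to-\infty$, because the slope in~\eqref{eq:profile}
degenerates there. Finally, our assumptions exclude the Heston model, whose coefficients are singular at zero variance. For small~$R$, however, the
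localization step needs only~(A3), together with smoothness and~(A2) near~$y_0$. The $\Oh(T)$ estimate near the money thus holds under
these local conditions, and in particular for the Heston model.

\end{document}
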